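\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}\numberwithin{theorem}{section}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\begin{frontmatter}

\title{Degree bounds for invariant algebraic curves of Li\'enard dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e problem is solved for the Li\'enard systems $x_t=y$, $y_t=-f(x)y-g(x)$ with $\deg f<\deg g<2\deg f+1$. Outside one explicit family related to Bessel functions, every irreducible invariant algebraic curve has degree at most $\min\{5\deg f+9,\ 535(\deg g-\deg f)+4\}$ with respect to $y$. Inside that family the degrees are unbounded. In particular, for $\deg g=\deg f+1\geq3$ the degree with respect to $y$ is bounded by an absolute constant.
\end{abstract}

\end{frontmatter}

\section{Introduction}

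This article deals with the Li\'enard dynamical systems
\begin{equation}\label{L}
x_t=y,\qquad y_t=-f(x)y-g(x),
\end{equation}
where $f$ and $g$ are complex polynomials,
\begin{equation}\label{fg}
f=f_0x^m+\ldots+f_m,\quad g=g_0x^n+\ldots+g_n,\quad f_0g_0\neq0,\quad m<n<2m+1.
\end{equation}
A polynomial $F\in\C[x,y]\setminus\C$ is called an invariant algebraic curve of \eqref{L} if
\[
yF_x-(fy+g)F_y=\lambda F
\]
for some polynomial $\lambda$, the cofactor. Finding all irreducible invariant curves is the main step in the Darboux theory of integrability. The Poincar\'e problem asks for a bound on their degrees. For general polynomial systems no such bound depends on the degree of the system alone \cite{CL}.

Invariant curves of Li\'enard systems were studied by Odani \cite{Odani} and \.Zo\l\c{a}dek \cite{Zol}. Demina described the Puiseux series at infinity from which an irreducible invariant curve is built, first for $n=m+1$ \cite{D18} and then in the whole range \eqref{fg} \cite{D22}. This led to a classification of the Liouvillian integrable cases \cite{D23}. However, the description places no bound on the number $N=\deg_yF$ of series involved.

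Explicit classifications are available in low degrees, namely for $(m,n)=(2,3)$ \cite{D18,CHRW} and $(2,4)$ \cite{D22}; see also \cite{Gine} for $(3,4)$. Demina and Valls \cite{DV} settled the case $(1,2)$ and showed that $N$ is unbounded there. To our knowledge, it was not known for general $m$ whether $N$ admits a bound independent of the coefficients, even when $n=m+1$.

We answer this question in the whole range \eqref{fg}. In the theorems below, $F$ is an irreducible invariant algebraic curve of \eqref{L}, \eqref{fg}, and $N=\deg_yF$.

\begin{theorem}\label{T1}
Either $N\leq5m+9$, or
\begin{equation}\label{Bessel}
f=\alpha(2\varphi-1)\varphi_x,\qquad g=-\alpha^2\left(\varphi^2-\frac{(2N-1)^2}{16}\right)\varphi_x
\end{equation}
for some $\varphi\in\C[x]\setminus\C$ and $\alpha\in\C\setminus\{0\}$. Conversely, for all such $\varphi$, $\alpha$ and every $N\geq1$, the system defined by \eqref{Bessel} has an irreducible invariant algebraic curve of degree $N$ in $y$.
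\end{theorem}

The systems \eqref{Bessel} are polynomial pull-backs of quadratic ones. Thus all unboundedness in the range \eqref{fg} comes from the quadratic case treated in \cite{DV}. When $n-m$ is small compared with $m$, the dependence on $m$ can be removed.

\begin{theorem}\label{T2}
If $m+1>107(n-m)$, then $N\leq8(n-m)+70$.
\end{theorem}

Together, these theorems give our main result.

\begin{theorem}\label{T3}
The degree $N$ admits a bound depending only on $m$ and $n$ if and only if $2(n+1)\neq3(m+1)$. In that case
\[
N\leq\min\{5m+9,\ 535(n-m)+4\}.
\]
In particular, if $\deg g=\deg f+1$ and $m\geq2$, then $N\leq539$ and $\deg F\leq538m+539$.
\end{theorem}

So, for $m\geq2$, the number of factors in the main theorem of \cite{D18} is bounded by a constant that depends neither on the coefficients nor on the degree of the system.

The factorization and the change of variables from which we start are Demina's \cite{D18,D22}. The reduction to a Riccati equation is in the spirit of Painlev\'e \cite{Pain}, and the use of linear systems is akin to Pereira's extactic curves \cite{Per}. Bounds for rational and algebraic solutions of a fixed first-order equation are given in \cite{Er,FM}. For rational solutions of a class of such equations, bounds independent of the coefficients are given in \cite{FF}. The products used in the proof of Theorem \ref{T2} are generating functions of classical bilinear (Hirota) derivatives.

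\section{Proof of main results}

Put $d=m+1$ and $k=n-m$, so that $1\leq k\leq d-1$. The symbol $O(x^t)$ denotes a Puiseux series at $x=\infty$ with exponents at most $t$. For series in further variables it is applied coefficientwise.

We use the following result \cite[Theorem 3.1]{D22}, proved for $k=1$ in \cite{D18}. Up to a constant factor, $F=\prod_{j=1}^N(y-y_j)$, where the $y_j$ are distinct Laurent series at infinity solving $yy_x+fy+g=0$. Each of them is of one of the types
\[
(I):\ y=q(x)+c+O(x^{-1}),\qquad (II):\ y=-\frac{g_0}{f_0}x^k+O(x^{k-1}).
\]
The polynomial $q=-f_0x^d/d+\ldots$ with $q(0)=0$ and the series of type $(II)$ are uniquely determined by $f$ and $g$.

The bounds are trivial for $N=1$, so let $N\geq2$. Then a solution of type $(I)$ exists. Put $h=-q+\mathrm{const}$ and $z=y+h(x)$, where the constant is at our disposal. The vector field becomes
\[
X=P\partial_x+Q\partial_z,\qquad P=z-h,\quad Q=\rho z+r,\quad \rho=h_x-f,\quad r=-\rho h-g.
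\]
Its divergence is $P_x+Q_z=-f$. For a solution of type $(I)$ the series $z_j=y_j+h$ satisfies $z_j=O(1)$ and $z_{j,x}=O(x^{-2})$. Hence $\rho=g/y_j+O(x^{-2})$ has degree $k-1$ and leading coefficient $\rho_0=-dg_0/f_0$. Also $\rho z_j+r=(z_j-h)z_{j,x}=O(x^{d-2})$. Therefore
\begin{equation}\label{degs}
\deg_xP=d,\qquad \deg_xQ\leq d-2.
\end{equation}

If all roots of an invariant curve are of type $(I)$, then its coefficients with respect to $z$ are bounded polynomials in $x$, so it lies in $\C[z]$. It follows that at most one irreducible invariant curve of $X$ depends on $x$, and that this curve has degree $d$ in $x$. Since $N\geq2$, this curve is
\begin{equation}\label{G}
G(x,z)=F(x,z-h)=(z-Z)\prod_{j=1}^{N-1}(z-z_j),\qquad \deg Z=d.
\end{equation}
The identity $X(y-y_j)=-(f+y_{j,x})(y-y_j)$ shows that $\lambda\in\C[x]$ and
\begin{equation}\label{cof}
\lambda+f=\left(N-1-\frac kd\right)\rho_0x^{k-1}+\ldots\neq0.
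\end{equation}
Finally, let $\mathcal A\subset\C[x]$ be the linear span of the coefficients of $G$ with respect to $z$, and let $R=\dim\mathcal A$. These coefficients have degree at most $d$, so $R\leq m+2$.

\medskip
\textit{Proof of Theorem \ref{T1}.} We prove the following stronger alternative, which is needed later:
\begin{equation}\label{alt}
\text{either }N\leq5R-1\text{ or \eqref{Bessel} holds.}
\end{equation}
Let $K=\C(z)$. On $K(x)$ consider the operators $D=Q^{-1}X$ and $\nabla=Q^{-1}(X-\lambda)$. Note that $D(u/G)=(\nabla u)/G$. Put $V=K\otimes\mathcal A\subset K[x]$ and
\[
V_j=\{u\in V:\ \nabla u,\ldots,\nabla^ju\in V\}.
\]
This is a decreasing chain of $K$-subspaces containing $G$. If $V_j=V_{j+1}$, then $\nabla V_j\subset V_j$.

\smallskip
\textit{Step 1: $\dim_KV_2\leq3$.} Let $\mathcal O\subset K(x)$ be the ring of fractions whose denominators are prime to $Q$. The polynomials $P$ and $G$ are irreducible of degree $d$ in $K[x]$, so they are units of $\mathcal O$ by \eqref{degs}. For $u\in V_1$ and $v=u/G$ put
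\[
\tilde v=\frac{v_x}{Q}=\frac{Dv-v_z}{P}.
\]
Then $\tilde v\in\mathcal O$ and $\deg_x\tilde v\leq-d$. Differentiating $Dv=v_z+P\tilde v$ gives
\begin{equation}\label{tilde}
(Dv)_x=(Q\tilde v)_z+(P\tilde v)_x=X\tilde v-f\tilde v.
\end{equation}
If $u\in V_2$, this can be written as
\[
\tilde v_x=\frac fP\tilde v+Q\hat v,\qquad \hat v=\frac{\widetilde{Dv}-\tilde v_z}{P}\in\mathcal O,\qquad \deg_x\hat v\leq-2d.
\]
For $u_1,u_2,u_3\in V_2$ the Wronskian with respect to $x$ therefore equals
\[
W(G,u_1,u_2,u_3)=G^4Q^3W(\tilde v_1,\tilde v_2,\tilde v_3)=Q^5\cdot G^4\det(\tilde v_i,\hat v_i,\hat v_{i,x})_{i=1,2,3}.
\]
The left side is a polynomial in $x$ and the factor multiplying $Q^5$ lies in $\mathcal O$. Hence this factor is a polynomial in $x$. Its degree is at most $4d-5d<0$, so it vanishes. Thus $G,u_1,u_2,u_3$ are linearly dependent over $K$.

\smallskip
\textit{Step 2: if $V_4=KG$, then $N\leq5R-1$.} Consider the $K$-linear system
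\begin{equation}\label{jets}
Pu_{i,x}+iu_{i-1,x}+Qu_{i+1}+(i\rho-\lambda)u_i=0,\qquad 0\leq i<j,
\end{equation}
for $(u_0,\ldots,u_j)\in V^{j+1}$. It has the solution $u_i=\partial_z^iG$. Differentiate equation $i$ with respect to $z$ and subtract equation $i+1$. This shows that the elements $\partial_zu_i-u_{i+1}\in V$ solve \eqref{jets} with $j-1$ in place of $j$. Moreover, $\partial_zu_0-u_1=\nabla u_0$. By induction, $u_0\in V_j$ for every solution, and $u_0$ determines the other components.

For $j=4$ the solution space is therefore one-dimensional. In a basis of $\mathcal A$ the system has $5R$ unknowns, and its coefficients are polynomials of degree at most one in $z$. By Cramer's rule it has a nonzero polynomial solution of degree at most $5R-1$ in $z$. For this solution $u_0=c(z)G$ with $c\neq0$, and $c$ is a polynomial because $G$ is irreducible and depends on $x$. Hence $N\leq5R-1$.

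\smallskip
\textit{Step 3: reduction to a Riccati equation.} Suppose now that $\dim V_4\geq2$. By Step 1, $V_2=V_3$ or $V_3=V_4$. So there is a $\nabla$-stable subspace $E\subset V$ with $G\in E$ and $\dim E\geq2$. By L\"uroth's theorem, $K(E/G)=K(t)$, where $t=A/B$ with coprime $A,B\in K[x]$. Put $\delta=\max\{\deg A,\deg B\}$.

Seidenberg's theorem \cite{Sei} states that a derivation preserving a Noetherian domain containing $\mathbb Q$ also preserves its integral closure. For each nonzero $u\in E$ the ring $K[E/u]$ is $D$-stable and has fraction field $K(t)$. The local ring of any place of $K(t)/K$ is a localization of the integral closure of such a ring: choose $u$ so that $u/G$ has least order at that place. Hence $Dt$ has no finite poles and $D(1/t)$ is regular at $t=\infty$. In other words,
\[
Dt=S(t),\qquad S\in K[t],\quad \deg S\leq2.
\]
This holds for every choice of the generator $t$. It is equivalent to
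\begin{equation}\label{Ric}
P\,(A_xB-AB_x)=QH,\qquad H=B^2S(A/B)-A_zB+AB_z.
\end{equation}
Since $P$ divides $H\neq0$, we get $d\leq\deg_xH\leq2\delta$.

The elements of a basis of $E$ are proportional, with a common factor from $K(x)$, to binary forms in $A,B$ of one degree $e$ without a common divisor. These forms are coprime as polynomials in $x$, and their largest degree is $e\delta$. The basis elements are also coprime, since $G$ is irreducible of maximal degree and $E\neq KG$. So the common factor lies in $K$, and $d=e\delta$. Hence $e\leq2$.

Suppose $e=1$. Then $E$ has a basis $G,u$, and $v=u/G$ satisfies $Dv=c_0+c_1v$ with $c_0,c_1\in K$. By \eqref{tilde}, the nonzero polynomial $w=G^2\tilde v=(u_xG-uG_x)/Q\in K[x]$ satisfies
\[
Xw=(2\lambda+f+c_1Q)w.
\]
Any irreducible factor of $w$ in $K[x]$ gives an invariant curve depending on $x$, which must be $G$. But $G$ does not divide $uG_x$. Hence $w\in K$ and $2\lambda+f\in KQ$. This contradicts \eqref{degs}, because $\deg(2\lambda+f)=d-1$ by \eqref{cof}. Thus $e=2$.

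\smallskip
\textit{Step 4: the exceptional systems.} Now $d=2\delta$, and \eqref{Ric} gives $A_xB-AB_x=cQ$ with $c\in K^*$. The polynomial $G$ is a quadratic form in $A,B$ with discriminant $\Delta\in K^*$. Factoring this form over $\overline K$, we find
\[
G_x^2\equiv\mu Q^2\pmod G,\qquad \mu=c^2\Delta\in K^*.
\]
Differentiate $XG=\lambda G$ with respect to $x$ and use $G_z=-PG_x/Q$ on the curve $G=0$. On that curve we obtain
\[
X\log(G_x/Q)=\lambda-P_x-Q_z=\lambda+f.
\]
So $Q\mu_z/\mu\equiv2(\lambda+f)\pmod G$. Both sides have degree less than $d$ in $x$, hence they are equal.

It follows that $\rho$ and $r$ are constant multiples of $\lambda+f$. Changing the constant in $h$, we may assume $r=0$. Then \eqref{cof} gives $z\mu_z/\mu=2(N-1-k/d)$. This number is an integer because $\mu$ is rational. Since $0<k<d$, we get $d=2k$ and $\delta=k$.

Choose the basis $A,B$ of their $K$-span so that $\deg A=k>\deg B$. Their Wronskian has degree $k+\deg B-1$ and is proportional to $\rho$. Hence $B\in K$, and we may take $t=\int\rho\,dx$. Then $S(t)=Dt=(z-h)/z$, so $h$ is a quadratic polynomial in $t$. Completing the square, we find $\alpha\in\C^*$, $b\in\C$ and an affine function $\varphi$ of $t$ such that
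\[
h=\alpha(\varphi^2-b),\qquad \rho=\alpha\varphi_x,\qquad f=\alpha(2\varphi-1)\varphi_x,\qquad g=-\alpha^2(\varphi^2-b)\varphi_x.
\]

It remains to determine $b$. Put $z=\alpha u$, $\vartheta=u\partial_u$ and $\nu=N-\frac12$. The equation $XG=\lambda G$ becomes
\[
(u+b-\varphi^2)G_\varphi+\vartheta G=(\nu-2\varphi)G.
\]
For $G$ quadratic in $\varphi$, comparison of coefficients shows that this is equivalent to
\begin{equation}\label{sym}
G=u^\nu\left\{T\varphi^2-(\vartheta T)\varphi+\tfrac12\vartheta^2T-(u+b)T\right\},\qquad \vartheta^3T-4(u+b)\vartheta T-2uT=0.
\end{equation}
The last equation is the symmetric square of a Bessel equation. By \eqref{G}, $T=\sum_{j=0}^{N-1}a_ju^{j-\nu}$. With $a_{-1}=a_N=0$, the equation reads
\begin{equation}\label{rec}
(j-\nu)\{(j-\nu)^2-4b\}a_j=4(j-N)a_{j-1},\qquad 0\leq j\leq N.
\end{equation}
Since $u$ does not divide $G$, we have $a_0\neq0$. The case $j=0$ gives $b=\nu^2/4$. This proves \eqref{alt}, and $5R-1\leq5m+9$.

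Conversely, let $b=\nu^2/4$ and $a_0=1$. Then \eqref{rec} determines nonzero $a_1,\ldots,a_{N-1}$ and also holds for $j=0$ and $j=N$. Thus \eqref{sym} gives an invariant curve $G$ of degree $N$ in $z$ and degree $d$ in $x$. Here $y=-h$ is a solution of type $(I)$, so each irreducible factor of $G$ has degree $0$ or $d$ in $x$. A factor of degree $0$ can only be $z$, because $Q=\rho z$. Since $a_0\neq0$, the curve $G$ is irreducible. \qed

\medskip
\textit{Proof of Theorem \ref{T2}.} Assume that $d>107k$ and $N\geq8k+71$. Put
\[
M=N-1,\qquad \eta=\frac{d-3k}{4}>26k.
\]
We shall show that $R\leq7$. Since $d\neq2k$, the system is not of the form \eqref{Bessel}. So \eqref{alt} will give $N\leq34$, a contradiction.

\smallskip
\textit{Step 1: a generating function for the coefficients of $G$.} For $z=O(1)$ the right side of $z_x=Q/P$ is $O(x^{-2})$. By iteration, this equation has exactly one solution $c+O(x^{-1})$ for each $c\in\C$. Let $\beta=O(x^{-1})$ be the solution with $c=0$, and let $c_j$ be the constant term of $z_j$. Put
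\[
Y=\beta-h,\qquad U=Z-\beta,\qquad a=\int\frac{g}{Y^2}\,dx.
\]
All integrals are taken without constant term. Then $\deg Y=\deg U=d$ and $\deg a=k-d$.

Write the solution with constant term $c$ as $\beta+\zeta(c)$. It satisfies $\zeta_x=a_x\zeta/(1+\zeta/Y)$, and
\begin{equation}\label{zeta}
\zeta(c)=\sum_{l\geq1}v_lc^l,\qquad v_1=e^a,\qquad v_l=O(x^{k-ld})\quad(l\geq2).
\end{equation}
Indeed, by induction the coefficient of $c^l$ in $\zeta^i$, $i\geq2$, is $O(x^{-(l-i)d})$. Hence $v_{l,x}-a_xv_l=O(x^{k-ld-1})$, and integration gives the estimate.

Define polynomials $\tau$ and $\mathcal T$ of degree at most $M$ in $\xi$ by
\[
\prod_{j=1}^M(w-c_j)=\tau(\partial_w)w^M,\qquad \prod_{j=1}^M(w-\zeta(c_j))=\mathcal T(\partial_w)w^M.
\]
Their coefficients are fixed nonzero multiples of the elementary symmetric functions of the $c_j$ and of the $\zeta(c_j)$, and $\tau(0)=1$. By \eqref{zeta},
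\[
\mathcal T(\xi)=\tau(e^a\xi)+v_2\tau^*(\xi)+O(x^{2k-3d})\quad\text{for some }\tau^*\in\C[\xi].
\]
Changing the constant in $h$ multiplies $\tau$ by $e^{c\xi}$ modulo $\xi^N$, and any $c\in\C$ can be obtained in this way.

Let $\theta$ denote the Euler operator $\xi\partial_\xi$, and likewise for other variables. Put $\Psi=(N-\theta-U\xi)\mathcal T$. The identities $Nw\,\partial_w^iw^M=(N-i)\partial_w^iw^N$ and $Nw^M=\partial_ww^N$ give
\begin{equation}\label{gen}
N\,G(x,z)=\Psi(\partial_z)(z-\beta)^N=\Psi(\partial_z)e^{-\beta\partial_z}z^N.
\end{equation}
Thus the coefficients of $\xi^0,\ldots,\xi^N$ in $e^{-\beta\xi}\Psi(\xi)$ are polynomials in $x$, and they span $\mathcal A$. Expanding $e^a$, we also have
\begin{equation}\label{Psi}
\Psi=-U\xi\left(\tau+a\theta\tau+\tfrac12a^2\theta^2\tau+v_2\tau^*\right)+(N-\theta)(\tau+a\theta\tau)+O(x^{3k-2d}).
\end{equation}

It suffices to prove that, for a suitable constant in $h$,
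\begin{equation}\label{small}
\beta=O(x^{-\eta}).
\end{equation}
Indeed, $U\beta^5$ and $Ua\beta$ then have negative degree. By \eqref{Psi}, the space $\mathcal A$ then lies in the span of the polynomial parts of $1$, $Ua$, $U$, $U\beta,\ldots,U\beta^4$. This gives $R\leq7$.

To prove \eqref{small}, put
\[
\Theta_s(\sigma)=\tau(s\sigma)\,\tau((1-s)\sigma),
\]
and let $\mathcal S\subset\C[\sigma]$ be the span of the $\Theta_s$ with $s\in\C\setminus\{0,1\}$. We distinguish two cases according to the dimension of $\mathcal S$ modulo $\sigma^{34}$. This dimension does not depend on the constant in $h$.

\smallskip
\textit{Step 2: the dimension is at least three.} Call a power series $\Xi(\sigma)$ admissible if the coefficients of $\sigma^0,\ldots,\sigma^N$ in $e^{-\beta\sigma}\Xi$ lie in $\C[x]$. Admissible series form a $\C[[\sigma]]$-module. It contains $\Psi(\sigma)$ and all products $\Psi(s\sigma)\Psi((1-s)\sigma)$.

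Let $\mathcal L$ be the $\C[[\sigma]]$-module of series whose coefficients are, up to $O(x^{-4\eta})$, constant linear combinations of $1$, $Ua$ and $U^2v_2$. These three series are $O(x^k)$. Modulo $\mathcal L$, formula \eqref{Psi} gives
\begin{align*}
\Psi(\sigma)&\equiv-U\sigma\tau(\sigma),\\
\Psi(s\sigma)\Psi((1-s)\sigma)&\equiv s(1-s)\sigma^2U^2\left(1+a\theta+\tfrac12a^2\theta^2\right)\Theta_s+U\sigma b_s(\sigma)
\end{align*}
with $b_s\in\C[\sigma]$. Since $\tau$ is a unit in $\C[[\sigma]]$, the last term can be removed by adding a multiple of $\Psi(\sigma)$.

Choose $\psi_1,\psi_2,\psi_3\in\mathcal S$ with orders $0=l_1<l_2<l_3\leq33$ at $\sigma=0$. By the preceding formulas there are admissible series
\[
\Xi_i\equiv\sigma^2U^2\left(1+a\theta+\tfrac12a^2\theta^2\right)\psi_i\pmod{\mathcal L}.
\]
Then $\Xi=\det(\psi_i,\theta\psi_i,\Xi_i)_{i=1,2,3}$ is admissible, and
\[
\Xi\equiv\tfrac12U^2a^2\sigma^2\det(\psi_i,\theta\psi_i,\theta^2\psi_i)\pmod{\mathcal L}.
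\]
By Vandermonde's formula the last determinant has order $l_1+l_2+l_3\leq65$. Since $\deg U^2a^2=2k$, we conclude that $\Xi=O(x^{2k})$ and that $\Xi$ has order $l\leq67$ in $\sigma$.

Write $e^{-\beta\sigma}\Xi=\sigma^l\sum_j\Pi_j\sigma^j$, so that $\Pi_0\neq0$. As $N\geq l+8k+4$, the coefficients $\Pi_0,\ldots,\Pi_{8k+4}$ are polynomials in $x$ of degree at most $2k$. Define
\[
T_i(w)=\sum_{j=0}^i\Pi_j\frac{w^{i-j}}{(i-j)!}\in\C[x,w],\qquad 0\leq i\leq8k+4.
\]
The values $T_i(\beta)$ are coefficients of $\Xi$. Up to $O(x^{-4\eta})$ they lie in the span of $1$, $Ua$, $U^2v_2$, $U^2a^2$. Hence
\begin{equation}\label{five}
\text{any five of the }T_i(\beta)\text{ have a nontrivial $\C$-linear combination that is }O(x^{-4\eta}).
\end{equation}

Apply this to $T_0,\ldots,T_4$. We get a nonzero polynomial of degree at most $4$ in $w$ and at most $2k$ in $x$ whose value at $w=\beta$ is $O(x^{-4\eta})$. It must depend on $w$, and one of its Puiseux roots $\beta_0$ satisfies $\beta-\beta_0=O(x^{-\eta})$. We claim that $\beta_0=0$, which proves \eqref{small}.

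Otherwise $\beta_0$ is nonconstant, since it vanishes at infinity. On the compact Riemann surface of $\C(x,\beta_0)$, the function $x$ has degree at most $4$, and $\beta_0$ has some degree $\delta$ with $1\leq\delta\leq2k$. The poles of the $\Pi_j$ are bounded by the divisor $\mathcal D=2k\,(x)_\infty$, of degree at most $8k$. Compare the effective divisor $\operatorname{div}\Pi_0+\mathcal D$ with the polar divisor of $\beta_0$. There is a pole $p$ of $\beta_0$, of order $t$, at which the former has multiplicity at most $8kt/\delta$. Therefore
\[
\operatorname{ord}_p(\Pi_j\beta_0^{-j})\geq\operatorname{ord}_p\Pi_0+t\left(j-\frac{8k}{\delta}\right).
\]
So the minimum $\omega$ of these orders is attained only for $j\leq J=\lfloor8k/\delta\rfloor$.

In the sum
\[
i!\,\beta_0^{-i}\,T_i(\beta_0)=\sum_ji(i-1)\cdots(i-j+1)\,\Pi_j\beta_0^{-j},
\]
the Laurent coefficient of order $\omega$ at $p$ is thus a nonzero polynomial in $i$ of degree at most $J$. Hence $\operatorname{ord}_pT_i(\beta_0)=\omega-it$ for at least five indices $i\in\{0,\ldots,J+4\}$. The corresponding five functions are linearly independent over $\C$.

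Let $T$ be the combination of these five $T_i$ given by \eqref{five}. The function $T(\beta_0)$ is nonzero and has at most $8k+(J+4)\delta\leq24k$ poles. On the other hand,
\[
T(\beta_0)=T(\beta)+O(x^{2k-\eta})=O(x^{2k-\eta}),
\]
so it has a zero of order at least $\eta-2k>24k$. This contradiction proves the claim.

\smallskip
\textit{Step 3: the dimension is at most two.} We first show that the constant in $h$ can be chosen so that
\begin{equation}\label{deg}
\tau(\sigma)\equiv1-c\sigma\pmod{\sigma^{17}}\quad\text{for some }c\in\C.
\end{equation}
Write $\tau=\sum t_l\sigma^l$ and begin with the choice for which $t_1=0$. The coefficient of $s^i$ in $\Theta_s$ is
\[
\chi_i=\sigma^i\sum_{l=0}^i\frac{(-1)^l}{l!}\,t_{i-l}\,\tau^{(l)}(\sigma)\in\mathcal S.
\]
We have $\chi_0(0)=1$ and $\chi_i(0)=0$ for $i\geq1$. If $\tau\equiv1\pmod{\sigma^{17}}$, we are done. Otherwise let $j$ be the least positive index with $t_j\neq0$, so $2\leq j\leq16$. Modulo $\sigma^{34}$, every $\chi_i$ with $i\geq1$ is then a constant multiple of $\chi_1=-\sigma\tau'$.

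If $j\geq3$, then $\chi_2=\sigma^2\tau''/2$, and its proportionality to $\chi_1$ forces $\tau\equiv1+t_j\sigma^j\pmod{\sigma^{34}}$. The coefficient of $\sigma^{2j}$ is then $t_j^2$ in $\chi_j$ and zero in $\chi_1$, which is impossible.

So $j=2$. Comparison of the lowest terms gives $\chi_2\equiv-\chi_1$ and $\chi_3\equiv0$. The first congruence says that
\begin{equation}\label{trec}
l(l-3)t_l=-2t_2t_{l-2},\qquad 2\leq l\leq33.
\end{equation}
In particular, $t_4=-t_2^2/2$ and $t_6=t_2^3/18$. The coefficient of $\sigma^6$ in $\chi_3$ is $t_3^2-4t_2t_4-20t_6$, so $9t_3^2=-8t_2^3$. With $c=3t_3/(2t_2)$ we obtain $t_2=-c^2/2$ and $t_3=-c^3/3$. The series $e^{c\sigma}(1-c\sigma)$ has the same first four coefficients and satisfies \eqref{trec}. It therefore agrees with $\tau$ modulo $\sigma^{34}$. A further change of the constant in $h$ gives \eqref{deg}.

By \eqref{deg}, the elementary symmetric functions of the $c_j$ of degrees $2,\ldots,16$ vanish. Hence $\sum_jc_j^l=c_*^l$ for $1\leq l\leq16$, where $c_*=\sum_jc_j$. From \eqref{zeta} we get
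\[
\sum_j\zeta(c_j)^i=\zeta(c_*)^i+O(x^{-(17-i)d}),\qquad 1\leq i\leq5.
\]
By Newton's identities, the coefficient of $\xi^i$ in $\mathcal T$ is $O(x^{-(17-i)d})$ for $2\leq i\leq5$. The same estimate holds for $\Psi$ when $3\leq i\leq5$.

Let $C_i=(i!/N!)\,\partial_z^{N-i}G$. This is a monic polynomial of degree $i$ in $z$ whose coefficients are polynomials of degree at most $d$ in $x$. By \eqref{gen},
\[
C_i(\beta)=O(x^{-(17-i)d}),\qquad i=3,4,5.
\]
The coefficient of $z^2$ in $C_3$ has degree exactly $d$. So $C_3$ has one root of degree $d$ and two roots that are $O(1)$. Since $C_3(\beta)=O(x^{-14d})$, one of the latter, $\beta_0$, satisfies $\beta-\beta_0=O(x^{-15d/2})$.

For $i=4,5$ it follows that $C_i(\beta_0)=O(x^{-13d/2})$. At the other two roots of $C_3$ the values of $C_i$ are $O(x^d)$ and $O(x^{5d})$. The norm of $C_i(\beta_0)$ from $\C(x,\beta_0)$ to $\C(x)$ is thus a polynomial that is $O(x^{-d/2})$. Hence $C_4(\beta_0)=C_5(\beta_0)=0$.

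So $\beta_0$ is a root of multiplicity at least three of the quintic $C_5$, and it can have no other conjugate. Being rational and integral over $\C[x]$, it is a polynomial. It vanishes at infinity, so $\beta_0=0$. This proves \eqref{small} in the second case as well. \qed

\medskip
\textit{Proof of Theorem \ref{T3}.} The systems \eqref{Bessel} with $\deg\varphi=k$ have $(m,n)=(2k-1,3k-1)$. These are exactly the pairs with $2(n+1)=3(m+1)$, and for them $N$ is unbounded by Theorem \ref{T1}.

For all other pairs, Theorem \ref{T1} gives $N\leq5m+9=5d+4$. If $d\leq107k$, this is at most $535k+4$. If $d>107k$, Theorem \ref{T2} gives $N\leq8k+70\leq535k+4$.

For $k=1$ the only exceptional pair is $(1,2)$. The factorization of $F$ shows that $\deg F=(N-1)d+1$ if $N\geq2$, and $\deg F\leq d$ if $N=1$. This yields the bound on the total degree. \qed

\medskip
\textit{Remark.} The constants are unlikely to be optimal. Curves with $N=3$ exist for $(m,n)=(2,3)$ \cite{D18}, so the best absolute constant for $n=m+1\geq3$ lies between $3$ and $539$. For $n=m+1$ and $m\geq107$, Theorem \ref{T2} gives $N\leq78$.

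\section{Conclusion}

We have bounded the degrees of irreducible invariant algebraic curves of Li\'enard systems with $\deg f<\deg g<2\deg f+1$ independently of the coefficients, and we have shown that the only exceptions are the systems \eqref{Bessel}. For every non-exceptional pair of degrees, the classification of these curves thus reduces to finitely many finite systems of algebraic equations. When $\deg g=\deg f+1\geq3$, the degree with respect to $y$ is bounded by an absolute constant. We do not know the optimal value of this constant, or whether one constant serves all systems in the range \eqref{fg} outside the family \eqref{Bessel}.

\end{document}
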